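\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\newcommand{\bA}{\mathbf{A}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rigidity without Minimality]{Closed Hypersurfaces in $\mathbb{S}^5(1)$ with Constant Scalar and Gauss-Kronecker Curvatures: Rigidity without Minimality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
Let $M^4$ be a closed hypersurface of $\mathbb S^5(1)$ whose scalar and Gauss-Kronecker curvatures are constant. Deng--Kou and Ge--Liu--Luo--Yan showed that $M^4$ is isoparametric if it is minimal. We show that minimality can be replaced by constant mean curvature, and in fact by a condition which does not require any third curvature function to be constant: it is enough that the mean curvature $H$ and the third mean curvature $H_3$ satisfy $(H(x)-H(y))(H_3(x)-H_3(y))\ge0$ for all $x,y\in M^4$.

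\tableofcontents

\section{Introduction}

\subsection{Historical Background and Motivation}

A hypersurface of a sphere is \emph{isoparametric} if its principal curvatures are constant. A question going back to \cite{CdK} asks how few curvature functions need to be constant for this to happen.

\begin{conjecture}[Strong Chern's Conjecture]\label{chern}
A closed minimal hypersurface of $\mathbb S^{n+1}(1)$ is isoparametric as soon as its scalar curvature is constant.
\end{conjecture}

For $n=3$ the answer is known, and minimality turns out to be unnecessary.

\begin{theorem}[de Almeida--Brito \cite{AB}, Chang \cite{Ch}]
A closed hypersurface of $\mathbb S^4(1)$ with constant mean and scalar curvatures is isoparametric.
\end{theorem}

Li, Liu and Yan \cite{LLY} have recently completed the classification of closed hypersurfaces of $\mathbb S^4(1)$ on which any two of the mean, scalar and Gauss-Kronecker curvatures are constant.

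For $n=4$ one usually prescribes a third function. One choice is the sum $f_3$ of the cubes of the principal curvatures. Tang and Yan \cite{TY} treated constant $H$, constant $f_3$ and constant non-negative scalar curvature; see also Spruck and Xiao \cite{SX}. For minimal hypersurfaces the sign condition was removed by Deng, Gu and Wei \cite{DGW} when $f_3=0$, by Cheng and Li \cite{CL} when the number of distinct principal curvatures is constant, and by He, Xu and Zhao \cite{HXZ} in general. Deng and Kou \cite{DK2} removed it for Willmore hypersurfaces with constant $H$.

The other choice is the Gauss-Kronecker curvature $\K$. After Cui \cite{Cui} had settled the case $\K=0$, two independent papers obtained the following.

\begin{theorem}[Deng--Kou \cite{DK}, Ge--Liu--Luo--Yan \cite{GLLY}]\label{old}
If the scalar and Gauss-Kronecker curvatures of a closed minimal hypersurface of $\mathbb S^5(1)$ are constant, then it is isoparametric.
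\end{theorem}

\subsection{Main Results}

Hypersurfaces in this paper are smooth, immersed, connected and oriented; a non-orientable one may be replaced by its double cover. Let $\sigma_r$ be the $r$-th elementary symmetric function of the principal curvatures. The mean curvature, scalar curvature, third mean curvature and Gauss-Kronecker curvature are
\[
H=\sigma_1/4,\qquad R_M=12+2\sigma_2,\qquad H_3=\sigma_3/4,\qquad \K=\sigma_4 .
\]

\begin{theorem}[Main Theorem]\label{main}
Let $M^4$ be a closed hypersurface of $\mathbb S^5(1)$ on which $R_M$ and $\K$ are constant. Assume that
\begin{equation}\label{mono}
\big(H(x)-H(y)\big)\big(H_3(x)-H_3(y)\big)\ge0\qquad\text{for all }x,y\in M^4.
\end{equation}
Then $M^4$ is isoparametric. Its image is therefore
\begin{enumerate}
\item a geodesic sphere;
\item a product $\mathbb S^k(r)\times\mathbb S^{4-k}(\sqrt{1-r^2})$ with $k\in\{1,2\}$ and $0<r<1$; or
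\item a member of Cartan's family with four distinct principal curvatures.
\end{enumerate}
\end{theorem}

Condition \eqref{mono} holds whenever one of $H,H_3$ is an arbitrary non-decreasing function of the other. In particular we have the following, whose case $H\equiv0$ is Theorem \ref{old}.

\begin{corollary}\label{cmc}
A closed hypersurface of $\mathbb S^5(1)$ with constant mean, scalar and Gauss-Kronecker curvatures is isoparametric. The same is true with $H_3$ in place of the mean curvature.
\end{corollary}

Theorem \ref{old} is not used in our proof, but several ideas are borrowed. Our vector fields are dual to weighted $3$-forms, which originate in \cite{AB} and were developed in \cite{TY,CL,SX,HXZ,DK,GLLY}. The Gauss-Bonnet formula is used as in \cite{Cui,DK,GLLY}, and the idea of obtaining $\chi(M^4)=0$ from the Euler classes of two plane bundles is due to \cite{GLLY}. The polar hypersurface is used as in \cite{LLY}.

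The proofs in \cite{DK,GLLY} integrate $3$-forms whose derivatives have a pointwise sign. Without minimality, the derivative of the form that we use need not have one. We follow instead its integral over the level sets of $H+H_3$. Four auxiliary monotonicity formulas constrain how the gradient of $H+H_3$ is distributed among the principal directions on each level set. Under these constraints the integral satisfies a Gronwall inequality, which takes the place of the missing sign.

\begin{remark}
We do not know whether \eqref{mono} can be dropped altogether, and we do not settle Conjecture \ref{chern} for $n=4$. Locally, constancy of $R_M$ and $\K$ is not enough. The Hopf preimage of a tube of radius $\pi/4$ around a generic piece of holomorphic curve in $\mathbb{CP}^2$ (see \cite{CR}) has principal curvatures $\pm1,\la,1/\la$ with $\la$ non-constant. There $R_M=12$, $\K=-1$ and $H_3=-H$.
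\end{remark}

Section 2 sets up the divergence formulas. Sections 3 and 4 treat $\K<0$ and $\K>0$, and Section 5 assembles the Main Theorem. An algebraic lemma needed in Section 4 is proved in Appendix A.

\section{Basic formulas for closed hypersurfaces in $\mathbb S^5(1)$}

Let $h$ be the second fundamental form, with covariant derivatives $h_{ijk}$, $h_{ijkl}$, principal curvatures $\la_1\le\la_2\le\la_3\le\la_4$ and principal directions $e_i$. In the algebraic formulas below, $i,j,k,l$ denote the four indices in some order. Put
\[
d_{ij}=\la_i-\la_j,\qquad K_{ij}=1+\la_i\la_j,\qquad p(x)=\prod_i(x-\la_i).
\]
The $K_{ij}$ are sectional curvatures, and the Gauss-Bonnet formula reads
\begin{equation}\label{GB}
\int_{M^4}G=4\pi^2\chi(M^4),\qquad G:=K_{12}K_{34}+K_{13}K_{24}+K_{14}K_{23}=3+\sigma_2+3\K .
\end{equation}
For a simple principal curvature $\la_m$, let $C_m=\sum_{j\ne m}K_{mj}/d_{mj}$. Expanding both sides shows that
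\begin{equation}\label{cartan}
p'(\la_m)\,C_m=(1+\la_m^2)\,G-3\prod_{j\ne m}K_{mj}.
\end{equation}

Assume from now on the hypotheses of Theorem \ref{main}, and set
\[
t=\sigma_1+\sigma_3,\qquad t(M^4)=[t_-,t_+],\qquad t_i=e_i(t).
\]
By \eqref{mono} we can write $\sigma_1=f(t)$, where both $f(s)$ and $s-f(s)$ are non-decreasing. Hence $f$ is Lipschitz, and $p=p_t$ and the $\la_i$ are continuous functions of $t$. We have to show that $t$ is constant. Let $\theta(s)=f'(s)\in[0,1]$ where this derivative exists, and $\theta(s)=0$ elsewhere.

\begin{lemma}\label{roots}
Suppose that $\K\ne0$ and $t_-<t_+$.
\begin{itemize}
\item[(i)] For $t_-<s<t_+$ the roots of $p_s$ are simple. A multiple root $x_0$ of $p_{t_\pm}$ is a double root, and $\pm x_0\,p''_{t_\pm}(x_0)<0$.
\item[(ii)] On $(t_-,t_+)$ each $\la_i$ is locally Lipschitz, with derivative almost everywhere
\begin{equation}\label{v}
v_i=\frac{\la_i(\theta\la_i^2+1-\theta)}{p'(\la_i)}.
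\end{equation}
Moreover $\nabla\la_i=v_i\nabla t$ at every point of $\Omega=\{t_-<t<t_+\}$.
\end{itemize}
\end{lemma}

\begin{proof}
For $s'\neq s$ we have $p_{s'}(x)=p_s(x)-(s'-s)\,x\,w(x)$, where $w(x)=\vartheta x^2+1-\vartheta$ for some $\vartheta\in[0,1]$. Let $x_0$ be a root of $p_s$ of multiplicity $n\ge2$. Since $x_0\ne0$, the numbers $w(x_0)$ lie between two positive constants. By rescaling and Hurwitz's theorem, as $s'\to s$ the $n$ roots of $p_{s'}$ near $x_0$ are $x_0+(1+o(1))\zeta$, where $\zeta$ runs through the complex solutions of
\[
p_s^{(n)}(x_0)\,\zeta^n=n!\,(s'-s)\,x_0\,w(x_0).
\]
All these roots are real, so $n=2$ and $(s'-s)x_0p_s''(x_0)>0$. This proves (i).

Implicit differentiation gives \eqref{v}. At a point where $\nabla t\ne0$, the function $f$ is smooth near the value of $t$, so the chain rule applies. At a point where $\nabla t=0$, every Lipschitz function of $t$ has zero gradient.
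\end{proof}

Where the principal curvatures are distinct, let $a_{ij}=h_{jji}/d_{ij}=\langle\nabla_{e_j}e_i,e_j\rangle$ and
\[
X_{ij}=a_{ij}e_i+a_{ji}e_j .
\]
This smooth vector field does not depend on the signs of the $e_i$. From $\langle\nabla_{e_k}e_i,e_j\rangle=h_{ijk}/d_{ij}$, the structure equations give
\[
K_{ij}=-e_i(a_{ij})-e_j(a_{ji})-a_{ij}^2-a_{ji}^2-\sum_{k\ne i,j}\Big(a_{ki}a_{kj}-\frac{2h_{ijk}^2}{d_{ki}d_{kj}}\Big).
\]
As $\dv e_i=\sum_{k\ne i}a_{ik}$, we obtain the known formula (compare \cite{SX,DK,GLLY})
\begin{equation}\label{divXij}
\dv X_{ij}=-K_{ij}+\sum_{k\ne i,j}\Big(a_{ij}a_{ik}+a_{ji}a_{jk}-a_{ki}a_{kj}+\frac{2h_{ijk}^2}{d_{ki}d_{kj}}\Big).
\end{equation}

\begin{definition}\label{forms}
We use the vector fields
\[
X=\sum_{i<j}K_{kl}X_{ij},\qquad Z_m=\sum_{j\ne m}\frac{X_{mj}}{d_{mj}}\quad(m=1,2,3,4).
\]
Given distinct numbers $\la_i$ and a vector $v\in\mathbb R^4$, put
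\[
\alpha_{ij}=\frac{v_j}{d_{ij}},\qquad B_i=\sum_{j\ne i}\alpha_{ij},\qquad U_i=\sum_{j\ne i}K_{kl}\alpha_{ij},\qquad Q_i=\sum_{l\ne i}K_{il}\alpha_{ij}\alpha_{ik},
\]
each sum having three terms. Define linear forms in $A\in\mathbb R^4$ by
\[
u=\sum_iU_iA_i,\qquad q=\sum_iQ_iA_i,\qquad \psi_{mj}=\frac{v_jA_m-v_mA_j}{d_{mj}^2},\qquad I_m=\sum_{j\ne m}\psi_{mj}.
\]
\end{definition}

\begin{lemma}\label{div}
In the situation of Lemma \ref{roots}, take $A=(t_1^2,t_2^2,t_3^2,t_4^2)$. Then on $\Omega$
\begin{align}
\langle X,\nabla t\rangle&=u, & \dv X&=q-2G,\label{divX}\\
\langle Z_m,\nabla t\rangle&=I_m, & \dv Z_m&=-C_m+\sum_{j\ne m}\Big(B_m-\frac{v_m}{d_{mj}}\Big)\psi_{mj}.\label{divZ}
\end{align}
\end{lemma}

\begin{proof}
The two inner products follow from $a_{ij}=\alpha_{ij}t_i$.

\textbf{Step 1: (the terms $h_{ijk}^2$).} In $\dv X$ the coefficient of $2h_{ijk}^2$ is the second divided difference of the affine function $x\mapsto1+\la_lx$ at $\la_i,\la_j,\la_k$, so it vanishes. In $\dv Z_m$ the coefficient of $2h_{mjk}^2$ is $(d_{mj}d_{km}d_{kj})^{-1}+(d_{mk}d_{jm}d_{jk})^{-1}=0$.

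\textbf{Step 2: (the field $X$).} We have $e_i(K_{kl})=(K_{il}-K_{kl})a_{ik}+(K_{ik}-K_{kl})a_{il}$. Together with \eqref{divXij}, this shows that the coefficient of $a_{ij}a_{ik}$ in $\dv X$ is
\[
(K_{kl}+K_{jl}-K_{il})+(K_{il}-K_{kl})+(K_{il}-K_{jl})=K_{il}.
\]
The curvature terms add up to $-2G$.

\textbf{Step 3: (the fields $Z_m$).} The coefficients of $t_m^2$ and of $t_j^2$, $j\neq m$, in $\dv Z_m$ are
\[
\sum_{j\ne m}\frac{\alpha_{mj}}{d_{mj}}\Big(\frac{v_j-v_m}{d_{mj}}+\sum_{k\ne m,j}\alpha_{mk}\Big),\qquad
\alpha_{jm}\Big(\frac{v_j-v_m}{d_{mj}^2}+\sum_{k\ne m,j}\alpha_{jk}\Big(\frac1{d_{mj}}-\frac1{d_{mk}}\Big)\Big).
\]
Since $\alpha_{jk}(1/d_{mj}-1/d_{mk})=\alpha_{mk}/d_{mj}$, they agree with \eqref{divZ}.
\end{proof}

\section{Negative Gauss-Kronecker curvature}

\begin{theorem}\label{neg}
Under the hypotheses of Theorem \ref{main}, if $\K<0$ then $t$ is constant.
\end{theorem}

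Suppose throughout this section that $\K<0$ and $t_-<t_+$. Choose the unit normal so that $\la_1<0<\la_2\le\la_3\le\la_4$. The simple curvature $\la_1$ defines a line field, so $\chi(M^4)=0$. Writing $\kappa=-\K$, we get from \eqref{GB}
\[
G=0,\qquad \sigma_2=3(\kappa-1).
\]
By \eqref{v}, the functions $\la_1,\la_2,\la_4$ are strictly increasing in $t$, and $\la_3$ is strictly decreasing.

\begin{lemma}\label{top}
If $\kappa\ge1$, then $\kappa=1$ and $K_{13}=0$ at $t=t_+$.
\end{lemma}

\begin{proof}
We compute at a point where $t=t_+$. By Lemma \ref{roots}, the only coincidence possible there is $\la_2=\la_3$.

\textbf{Step 1: ($K_{12}\geq K_{13}\ge0$).} The first inequality is clear. If $\la_2=\la_3$, then $0=G=2K_{13}K_{34}+K_{14}K_{23}$, and $K_{14}<K_{13}$ forces $K_{13}>0$.

Otherwise all $\la_i$ are smooth near our point, where $\la_3$ has a minimum and the others have maxima. All $a_{ij}$ vanish there. By \eqref{divXij} and Step 1 of Lemma \ref{div},
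\[
-C_3=\dv Z_3=\sum_{j\ne3}\frac{\nabla^2\la_j(e_3,e_3)-\nabla^2\la_3(e_j,e_j)}{d_{3j}^2}\le0 .
\]
Since $p'(\la_3)<0$, formula \eqref{cartan} gives $K_{13}\ge0$.

\textbf{Step 2: (the maximum of $\la_4$).} We have $\sigma_1^2=|h|^2+2\sigma_2\ge|h|^2$ and $\sigma_1>\la_1\ge-|h|$. Hence $\sigma_1\ge|h|\ge\la_k$ for all $k$. Differentiating $\sigma_1^2-|h|^2=2\sigma_2$ twice and using $\nabla\sigma_1=0$ gives
\[
\sum_k(\sigma_1-\la_k)h_{kk44}=|\nabla_{e_4}h|^2\ge0 .
\]
Maximality of $\la_4$ gives $h_{44kk}\le0$. The Ricci identity $h_{44kk}-h_{kk44}=d_{4k}K_{4k}$ now yields
\[
T:=\sum_{k\le3}(\sigma_1-\la_k)\,d_{4k}K_{4k}\le0 .
\]

\textbf{Step 3: (the sign of $T$).} Put $\la=\la_4$ and $\omega=1+\la_1\la_2+\la_1\la_3+\la_2\la_3$. Then $\la(\la_1+\la_2+\la_3)=3\kappa-2-\omega$ and $\la\la_1\la_2\la_3=-\kappa$. Therefore
\begin{align*}
T&=3\la\sigma_1+2(\la^2-1)\sigma_2-\la(\sigma_1\sigma_2-3\sigma_3)\\
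&=3(\la^2+\kappa-2)\,\omega+3(\kappa-1)(\la^2+2-3\kappa),\\[1mm]
\la^2K_{12}K_{13}K_{23}&=(\la^2+\kappa)\,\omega-2\kappa(\kappa-1).
\end{align*}
Eliminating $\omega$, we find
\[
\tfrac13(\la^2+\kappa)\,T=(\la^2+\kappa-2)\,\la^2K_{12}K_{13}K_{23}+(\kappa-1)(\la^2-\kappa)(\la^2+\kappa+2).
\]
By Step 1, $1\le\kappa=|\la_1\la_3|\,\la_2\la_4<\la^2$, so both terms on the right are non-negative. By Step 2 both vanish. Hence $\kappa=1$ and $K_{13}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{neg}]
Since $\K\ne0$, the unit normal is an immersion $M^4\to\mathbb S^5(1)$, the polar hypersurface. Its principal curvatures are $1/\la_i$, so
\[
(\sigma_1^*,\sigma_2^*,\sigma_3^*,\K^*)=(\sigma_3,\sigma_2,\sigma_1,1)/\K .
\]
It thus satisfies the same hypotheses, with $\kappa^*=1/\kappa$ and $t^*=-t/\kappa$. Lemma \ref{top} applies to at least one of the two hypersurfaces and gives $\kappa=1$. It then applies to both, so $\la_1\la_3=-1$ at $t_+$ and at $t_-$. This is impossible, because $|\la_1|\la_3$ is strictly decreasing.
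\end{proof}

\section{Positive Gauss-Kronecker curvature}

\begin{theorem}\label{pos}
Under the hypotheses of Theorem \ref{main}, if $\la_1\le\la_2<0<\la_3\le\la_4$ then $t$ is constant.
\end{theorem}

Suppose throughout this section that the $\la_i$ have these signs and that $t_-<t_+$. We show in turn that (i) $G=0$; (ii) the fluxes of the $Z_m$ through the level sets of $t$ have definite signs on suitable intervals; (iii) the flux of $X$ vanishes, which leads to a contradiction.

By Lemma \ref{roots}, the vector $v$ has signs $(+,-,-,+)$, and the only possible coincidences are $\la_3=\la_4$ at $t_-$ and $\la_1=\la_2$ at $t_+$. Reversing the normal replaces $t$ by $-t$ and each index $i$ by $5-i$. Up to this relabelling it preserves $v_i$, $K_{ij}$, $Q_i$ and $I_m$, and it changes the sign of $U_i$. So it suffices to study the end $t_-$.

\subsection{The Gauss-Bonnet integrand vanishes}

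\begin{lemma}\label{G0}
We have $G=0$ and
\begin{equation}\label{signs}
K_{12}>0,\qquad K_{23}>0,\qquad K_{34}>0,\qquad K_{14}<0 .
\end{equation}
\end{lemma}

\begin{proof}
Split $TM=E_-\oplus E_+$ according to the sign of the principal curvatures, and pass to a finite cover on which both plane bundles are oriented. The bundle of trace-free symmetric forms on $E_\pm$ has Euler class $2e(E_\pm)$. The trace-free parts of $h|_{E_-}$ and $h|_{E_+}$ have no common zero, so $4e(E_-)e(E_+)=0$. Thus $\chi(M^4)=0$, and the constant $G$ vanishes by \eqref{GB}.

The inequalities for $K_{12}$ and $K_{34}$ are obvious. The others follow from $K_{14}\le K_{23}$ and
\[
3K_{14}K_{23}=3K_{14}K_{23}-G=d_{13}d_{42}+d_{12}d_{43}<0 .\qedhere
\]
\end{proof}

Call $(\la,v)\in\mathbb R^4\times\mathbb R^4$ \emph{admissible} if $\la_1<\la_2<0<\la_3<\la_4$, $G(\la)=0$, $dG_\la(v)=0$, and $v$ has signs $(+,-,-,+)$. The argument just given shows that admissible pairs satisfy \eqref{signs}. For every $\theta\in[0,1]$, the vector \eqref{v} is the velocity of the roots under a variation of $p$ that fixes $\sigma_2$ and $\sigma_4$. So it defines an admissible pair whenever the roots of $p_s$ are simple. Put
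\[
(\eps_1,\eps_2,\eps_3,\eps_4)=(-1,1,1,-1),\qquad(\eta_1,\eta_2,\eta_3,\eta_4)=(-K_{13},K_{24},K_{13},-K_{24}).
\]
The next lemma is our substitute for negativity of all the $Q_m$. It is proved in Appendix~A.

\begin{lemma}\label{key}
Let $(\la,v)$ be admissible, and suppose that $Q_m\ge0$. Then $\eta_m>0$. Moreover, every non-zero $A\in[0,\infty)^4$ with $u(A)=0$ and $\eps_mI_m(A)\ge0$ satisfies $q(A)<0$.
\end{lemma}

\subsection{The fluxes of the fields $Z_m$}

For a regular value $s$ of $t$, define $\bA(s)\in[0,\infty)^4$ by
\[
\bA_i(s)=\int_{\{t=s\}}\frac{t_i^2}{|\nabla t|}.
\]
The coefficients in Definition \ref{forms} depend only on $t$. Hence the fluxes of $X$ and $Z_m$ through $\{t=s\}$ are $u(\bA(s))$ and $I_m(\bA(s))$.

\begin{lemma}\label{ends}
Let $t_-<s_0<t_+$.
\begin{itemize}
\item[(i)] There are regular values $s_n\to t_-$ with $\bA(s_n)\to0$.
\item[(ii)] On $(t_-,s_0]$, the functions $v_1,v_2,B_1,B_2$ and the coefficients of $I_1,I_2$ are bounded, and all $U_i$ are bounded from above.
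\item[(iii)] If $\la_3=\la_4$ at $t_-$, then all $Q_i$ are negative near $t_-$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The smooth function $t-t_-$ is non-negative on a closed manifold, so $|\nabla t|^2\le C(t-t_-)$. By Sard's theorem and the coarea formula,
\[
\frac1\delta\int_{t_-}^{t_-+\delta}\sum_i\bA_i(s)\,ds=\frac1\delta\int_{\{t_-<t<t_-+\delta\}}|\nabla t|^2\le C\,\mathrm{vol}\{t_-<t<t_-+\delta\},
\]
and the right side tends to $0$ with $\delta$.

(ii) This is clear unless $\la_3=\la_4$ at $t_-$. In that case $v_1,v_2$ stay bounded, while $-v_3$ and $v_4$ are comparable to $1/d_{43}$. A combination $\phi(\la_3)v_3+\phi(\la_4)v_4$ is the divided difference at $\la_3,\la_4$ of
\[
\frac{\phi(x)\,x\,(\theta x^2+1-\theta)}{(x-\la_1)(x-\la_2)}.
\]
It is therefore bounded if $\phi$ is bounded in $C^1$ near the double root. Writing $K_{kl}=1+\K/(\la_i\la_j)$, we see that $v_3,v_4$ enter $B_m$, $U_m$ and $I_m$ for $m=1,2$ only through such combinations. Finally $U_3=K_{12}v_4/d_{34}+O(1)$ and $U_4=K_{12}v_3/d_{43}+O(1)$, and both leading terms are negative.

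(iii) At $t_-$ we have $K_{13}=K_{14}<0$ and $K_{24}=K_{23}>0$. Thus $\eta_3,\eta_4<0$ nearby, and $Q_3,Q_4<0$ by Lemma \ref{key}. For $m=1,2$ we have $Q_m=K_{12}\alpha_{m3}\alpha_{m4}+O(1/d_{43})$, where the first term is negative and of order $1/d_{43}^2$.
\end{proof}

\begin{lemma}\label{flux}
If $s\in(t_-,t_+)$ is a regular value and $\eta_m(s)>0$, then $\eps_mI_m(\bA(s))\ge0$.
\end{lemma}

\begin{proof}
After reversing the normal if necessary, $m\in\{1,2\}$. Both $\eta_1=|\la_1|\la_3-1$ and $\eta_2=1-|\la_2|\la_4$ are decreasing in $t$, so $\eta_m>0$ on $(t_-,s]$. By \eqref{cartan} and \eqref{signs}, $\eps_mC_m<0$ on this interval.

Put $m'=5-m$ and $g=B_m-v_m/d_{mm'}$. Formula \eqref{divZ} becomes
\[
\dv Z_m-g\,\langle Z_m,\nabla t\rangle=-C_m+\sum_{j\ne m,m'}v_m\Big(\frac1{d_{mm'}}-\frac1{d_{mj}}\Big)\psi_{mj}.
\]
The pairs $(m,j)$ that occur are $(1,2),(1,3),(2,1),(2,4)$. For each of them the factor in front of $\psi_{mj}$ is positive, and $\eps_m\psi_{mj}\ge0$ by the signs of $v$.

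By Lemma \ref{ends}(ii), $g$ is a bounded measurable function on $(t_-,s]$. Let $\Gamma$ be a primitive. As in Lemma \ref{roots}(ii), $\nabla(\Gamma\circ t)=g\nabla t$. So the locally Lipschitz field $\eps_me^{-\Gamma(t)}Z_m$ has non-negative divergence on $\{t_-<t\le s\}$. Integration over $\{s_n\le t\le s\}$ gives
\[
e^{-\Gamma(s)}\eps_mI_m(\bA(s))\ge e^{-\Gamma(s_n)}\eps_mI_m(\bA(s_n)),
\]
and the right side tends to $0$ by Lemma \ref{ends}.
\end{proof}

\subsection{The flux of $X$ vanishes}

\begin{proof}[Proof of Theorem \ref{pos}]
\textbf{Step 1: (a differential inequality).} Let $F(s)=u(\bA(s))$. By \eqref{divX}, the divergence theorem and the coarea formula, $F$ extends from the regular values to a locally absolutely continuous function on $(t_-,t_+)$, with
\[
F'(s)=q(\bA(s))\quad\text{almost everywhere}.
\]
By Lemma \ref{ends}(iii) and its counterpart at $t_+$, there is a compact interval $J\subset[t_-,t_+]$ such that $p_s$ has simple roots for $s\in J$, and all $Q_i$ are negative on $(t_-,t_+)\setminus J$.

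Regard $\theta$ in \eqref{v} as a free parameter. Consider the triples $(s,\theta,A)\in J\times[0,1]\times[0,\infty)^4$ such that $\sum_iA_i=1$, $q(A)\ge0$, and for each $m$
\[
\eta_m(s)\le0\quad\text{or}\quad\eps_mI_m(A)\ge0 .
\]
They form a compact set. At each such triple some $Q_m$ is non-negative, so $u(A)\ne0$ by Lemma \ref{key}. Hence $q\le C|u|$ on this set, for some constant $C>0$.

If $s$ is a regular value with $q(\bA(s))\ge0$, then $s\in J$, and by Lemma \ref{flux} the triple $(s,\theta(s),\bA(s)/\sum_i\bA_i(s))$ belongs to the set. We conclude that
\begin{equation}\label{gron}
F'\le C|F|\quad\text{almost everywhere on }(t_-,t_+).
\end{equation}

\textbf{Step 2: (the two ends).} By \eqref{gron}, the function $e^{-Cs}\max(F,0)$ is non-increasing. By Lemma \ref{ends}(i) and (ii), it tends to $0$ along $s_n\to t_-$. Hence $F\le0$. Similarly $e^{Cs}\max(-F,0)$ is non-decreasing and tends to $0$ along a sequence converging to $t_+$. Hence $F\ge0$.

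Thus $u(\bA(s))=q(\bA(s))=0$ for almost every regular value $s\in(t_-,t_+)$. But $\bA(s)\ne0$, and we saw in Step 1 that $q(\bA(s))\ge0$ implies $u(\bA(s))\ne0$. This is a contradiction.
\end{proof}

\section{Proof of the Main Theorem}

\subsection*{Case I: $\K=0$}
Let $n_0\ge1$ be the least dimension of $\ker h$, and suppose that $n_0<4$. We use the following result of Ferus \cite{F1,F2}. On a complete hypersurface of the sphere, the leaves of $\ker h$ in the open set where its dimension is least are complete, and for $0\ne Y\in\ker h$ the splitting tensor $C_Y\in\mathrm{End}((\ker h)^\perp)$, which is linear in $Y$, has no real eigenvalue.

It follows that $4-n_0$ is even, so $n_0=2$. For a fixed $0\ne W\in(\ker h)^\perp$, the map $(Y,c)\mapsto C_YW-cW$ is then a linear injection of $\mathbb R^3$ into $\mathbb R^2$, which is absurd. So $n_0=4$ and $M^4$ is totally geodesic.

\subsection*{Case II: $\K<0$}
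By Theorem \ref{neg}, $t$ is constant, and hence so are the $\la_i$.

\subsection*{Case III: $\K>0$}
The signs of the $\la_i$ do not vary on $M^4$. If two are negative and two are positive, Theorem \ref{pos} shows that $t$, and hence each $\la_i$, is constant.

Otherwise they all have the same sign, so $R_M>12$ and the sectional curvature is positive. By Cheng and Yau \cite{CY}, a closed hypersurface of $\mathbb S^{n+1}(1)$ with constant scalar curvature at least $n(n-1)$ and non-negative sectional curvature is totally umbilical or a product of two spheres. So $M^4$ is totally umbilical.

\medskip

In every case $M^4$ is isoparametric. The list in Theorem \ref{main} is the classification of isoparametric hypersurfaces of $\mathbb S^5(1)$; see \cite{CR}. Corollary \ref{cmc} follows because the left side of \eqref{mono} vanishes when $H$ or $H_3$ is constant. \qed

\appendix

\section{The negativity of $q$ in Lemma \ref{key}}

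\subsection{Normalization}
For an angle $\phi$ such that all $n_i=\cos\phi+\la_i\sin\phi$ are non-zero, substitute
\[
\la_i\mapsto\pm\frac{\la_i\cos\phi-\sin\phi}{n_i},\qquad v_i\mapsto\pm\frac{v_i}{n_i^2},\qquad A_i\mapsto\frac{A_i}{n_i^2}.
\]
Then $d_{ij}\mapsto\pm d_{ij}/(n_in_j)$, $K_{ij}\mapsto K_{ij}/(n_in_j)$ and $\alpha_{ij}\mapsto\alpha_{ij}n_i/n_j$. Consequently $G$, $u(A)$ and $q(A)$ are divided by $n_1n_2n_3n_4$, while $I_m(A)\mapsto\pm I_m(A)$. The conditions $G=0$, $dG(v)=0$ are preserved.

With $\phi=\pi/2$ and the lower sign we get $\la_i\mapsto1/\la_i$. This preserves admissibility and exchanges the statements of Lemma \ref{key} for $m=1$ and $m=2$. The substitution $(\la,v)\mapsto(-\la,v)$ exchanges those for $m$ and $5-m$. So we may assume that $m=2$.

Since $\alpha_{21},\alpha_{23}>0>\alpha_{24}$, the last two terms of
\[
Q_2=K_{24}\alpha_{21}\alpha_{23}+K_{23}\alpha_{21}\alpha_{24}+K_{12}\alpha_{23}\alpha_{24}
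\]
are negative by \eqref{signs}. Thus $Q_2\ge0$ implies $K_{24}>0$, which is the first assertion.

Now take $\phi=\arctan\la_2$ and the upper sign. All $n_i=(1+\la_2\la_i)\cos\phi$ are positive. We may therefore assume that
\[
\la=(-x,0,y,z),\qquad x>0,\quad 0<y<z,\quad x(y+z)=3+yz,
\]
and that $v=(xa,-e,-yb,zc)$ with $a,b,c,e>0$. Put
\[
\mu=K_{34}=1+yz,\qquad\nu=-K_{14}=xz-1>0,\qquad\rho=K_{13}=1-xy .
\]
These numbers satisfy
\begin{equation}\label{rel}
\nu=\mu+\rho,\qquad\mu+\nu=z(x+y),\qquad\mu-\rho=y(x+z),\qquad\nu+\rho=x(z-y).
\end{equation}
Put also
\begin{gather*}
P=\frac{xa}{x+z},\qquad R=\frac{yb}{z-y},\qquad P'=\frac{zc}{x+z},\qquad R'=\frac{yb}{x+y},\\
\Sigma=\mu P+\nu R=xy(a+b)+\rho(P-R),\qquad\Sigma'=\nu R'+\rho P'=yz\Big(\frac{\nu b}{\mu+\nu}+\frac{\rho c}{\mu-\rho}\Big).
\end{gather*}
With $D=xzb-yza-xyc$, Definition \ref{forms} gives
\begin{align*}
Q_1&=-P'R'-e\Sigma'/x, & Q_2&=ab-c(a+b), & Q_4&=-PR-e\Sigma/z,\\
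B_1&=R'-P'+e/x, & B_2&=a+b-c, & B_4&=P-R-e/z,
\end{align*}
as well as $U_2=\mu a-\nu b-\rho c=B_2-D$ and
\begin{equation}\label{uI}
I_2=-\frac{D}{xyz}A_2+e\Big(\frac{A_1}{x^2}+\frac{A_3}{y^2}+\frac{A_4}{z^2}\Big),\qquad u=\sum_iB_iA_i+xyz\,I_2 .
\end{equation}
Finally, with $\Lambda=y+z-x-3xyz$, the condition $dG(v)=0$ reads
\begin{equation}\label{tan}
e\Lambda=(3+yz)a-(xz-3)b+(xy-3)c=2B_2+U_2 .
\end{equation}

From $Q_2\ge0$ we get $c<\min(a,b)$, so $B_2>0$. The number $\ell=Q_2/B_2\ge0$ satisfies
\[
\ell<\min(a,b),\qquad 4\ell\le B_2,
\]
because $aB_2-Q_2=a^2+bc$, $bB_2-Q_2=b^2+ac$ and $B_2^2-4Q_2=(a-b)^2+2c(a+b)+c^2$. Next, $\Sigma'>0$, since $b>c$ and $\nu(\mu-\rho)+\rho(\mu+\nu)=\mu(\nu+\rho)>0$. Hence $Q_1<0$ and $Q_4<0$.

The forms $u$, $I_2$ and $q$ vanish at $A=v$. For the first two this is immediate, and for $q$ it is the divided difference identity in Step 1 of Lemma \ref{div}. In particular $\sum_iv_iQ_i=0$, which gives $Q_3<0$.

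Suppose now, contrary to the lemma, that a non-zero $A\in[0,\infty)^4$ satisfies
\[
u(A)=0,\qquad I_2(A)\ge0,\qquad q(A)\ge0 .
\]
Adding a non-negative multiple of $v$, we can make $A_2$ or $A_3$ vanish while keeping all these properties. As $Q_1,Q_3,Q_4<0$, the inequality $q(A)\ge0$ requires $A_2>0$. So we may assume that
\[
A_2>0,\qquad A_3=0 .
\]
We derive a contradiction separately for each sign of $U_2$.

\subsection{The region $U_2\le0$}
Here $D\ge B_2>0$. We claim that
\begin{equation}\label{claim1}
D\Sigma\ge xy\,Q_2,\qquad D\Sigma'\ge yz\,Q_2 .
\end{equation}
By \eqref{rel}, $\mu P\ge xya$ if $\rho\ge0$, and $\nu R\ge xyb$ if $\rho\le0$. So $\Sigma\ge xy\ell$, which proves the first inequality. The second follows from the identity
\[
D\Sigma'-yz\,Q_2=\frac{3(\mu^2-\mu\nu+\nu^2)}{(x+y)(x+z)}\,bc-\frac{yz}{\mu}(\Sigma'+b-c)\,U_2 .
\]
To check it, note that both sides are affine in $a$ with slope $-yz(\Sigma'+b-c)$. At the value of $a$ for which $U_2=0$ we have
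\[
\mu D=(\mu+\nu)b-(\mu-\rho)c,\qquad\mu Q_2=\nu b^2-2\mu bc-\rho c^2 .
\]
The terms in $b^2$ and $c^2$ then cancel, and those in $bc$ agree by \eqref{rel}.

By \eqref{claim1}, $D|Q_1|>eyzQ_2/x$ and $D|Q_4|>exyQ_2/z$. Hence \eqref{uI} gives
\[
0\le xyz\,Q_2I_2(A)\le-D\,q(A)\le0,
\]
and the middle inequality is strict unless $A_1=A_4=0$. But in that case $xyz\,I_2(A)=-DA_2<0$, a contradiction.

\subsection{The region $U_2>0$}
It suffices to prove that
\begin{equation}\label{claim2}
Q_4<\ell B_4,\qquad Q_1<\ell B_1 .
\end{equation}
Indeed, \eqref{uI} gives $\sum_iB_iA_i\le0$. So \eqref{claim2} yields $0\le q(A)\le\ell\sum_iB_iA_i\le0$ and forces $A_1=A_4=0$. Then $\sum_iB_iA_i=B_2A_2>0$, a contradiction.

Let $\tau=xy$, so that $\rho=1-\tau$ and $(x-y)z=3-\tau$. Then
\[
z\Lambda=(1-3\tau)z^2+\tau-3 .
\]
By \eqref{tan}, $e\Lambda>2B_2>0$. This excludes $1/3\le\tau\le3$. It also excludes $\tau>3$, because $\Lambda<2z-3\tau z$. Thus $\tau<1/3$, and so $0<\rho<1$ and $\Lambda<\rho z$.

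\textbf{Step 1: (the inequality for $Q_4$).} Put $N=z^2+3-2\tau$. We have
\begin{align*}
(3+yz)a&=(x+z)(y+z)P=(z^2+1+2\mu)P,\\
(xz-3)b&=(z-x)(z-y)R=(z^2+1-2\nu)R .
\end{align*}
So \eqref{tan} becomes $e\Lambda=N(P-R)+2\tau B_2-3\rho c$. Since $e\Lambda>2B_2\ge8\ell$, it follows that
\[
N(P-R)>\rho\,e\Lambda>8\rho\ell .
\]
Using also $a+b>4\ell$ and $PR>0$, we obtain
\begin{align*}
\ell B_4-Q_4&=PR+\ell(P-R)+\frac ez\big(\tau(a+b)+\rho(P-R)-\ell\big)\\
&>\frac{e\ell}{zN}\big(\rho z\Lambda+(4\tau-1)N+8\rho^2\big)=\frac{e\ell}{zN}\big(3\tau^2z^2+2+2\tau-\tau^2\big)\ge0 .
\end{align*}

\textbf{Step 2: (the inequality for $Q_1$).} We have
\[
\ell B_1-Q_1=\ell\Big(R'+\frac ex\Big)+\frac{e\nu R'}{x}+P'\Big(R'+\frac{\rho e}{x}-\ell\Big),
\]
so it is enough to show that the last bracket is positive. Let $\gamma=xy/(x+y)^2\le1/4$. Then $1-4\gamma=(3-\tau)^2/(\mu+\nu)^2$, and $\nu>\mu>1$ gives $4\gamma\mu>\mu-3$. Moreover
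\[
\mu B_2-U_2=(\mu+\nu)b-(\mu-\rho)c<z(x+y)b=xzR'/\gamma,\qquad \rho ze>e\Lambda=2B_2+U_2 .
\]
Since $xz=1+\mu+\rho<\mu+2$, we conclude that
\[
xz\Big(R'+\frac{\rho e}x\Big)>(\gamma\mu+2)B_2+(1-\gamma)U_2>\frac{\mu+5}{4}\,B_2>xz\,\ell .
\]
This proves \eqref{claim2}, and with it Lemma \ref{key}. \qed

\end{document}
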